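\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Caching with Coded Prefetching: A Short Proof of the G\'omez-Vilardeb\'o Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A server holding $N$ files broadcasts to $K\geq N$ users, each with a cache of $M=\frac{N}{gK}$ files, where $g\in\{1,\dots,N\}$. G\'omez-Vilardeb\'o showed that every demand with $n$ distinct requests can be served at rate $n-g\binom{n+1}{g+1}/\big(K\binom{N-1}{g-1}\big)$. We give a short, self-contained proof of this theorem. The files are written as polynomials and the requested ones are broadcast under a mask. One application of the product rule then shows both that all users decode and that enough of the broadcast is redundant. The code is explicit and binary, and it uses the same number of subfiles as the original.
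\end{abstract}

\section{Introduction}

Caching moves part of the load of a network to the hours when it is idle, by storing data at the users before their requests are known. Maddah-Ali and Niesen \cite{MN} showed that well chosen caches also let one coded transmission serve several users at once. If users may only store uncoded pieces of files, the best possible rate is known \cite{YMA}. When the caches are small and the users are at least as many as the files, storing sums of pieces can do better \cite{CFL,TC,GV}.

This paper concerns the bound of G\'omez-Vilardeb\'o \cite{GV} for that regime. Its prefetching is easy to describe, and the work lies in the delivery. The proof in \cite{GV} sorts the cached sums into three types and designs a delivery for each. Two of these deliveries have two phases and treat certain users, the leaders, differently from the rest. The last also needs a derangement of the requests of every set of $g+1$ leaders. The rate is the total of six separate counts.

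We keep the prefetching and replace this analysis by one identity. The server adds to each requested file a mask, computed from a \emph{key} attached to that file, and it also sends some parities of the keys. The identity says that a certain sum of broadcast symbols equals a user's cache plus the key of the file that the user wants. Hence every user finds its key and removes the mask. We take each key from the cache of one user who wants the file. For that user the sum is zero, so some symbols need not be sent, and their number gives the rate.

Section~\ref{sec:model} fixes the model and reviews earlier work. Section~\ref{sec:main} states the theorem. Section~\ref{sec:scheme} works through an example and then gives the proof, and Section~\ref{sec:concl} concludes.

\section{System Model and Previous Results}\label{sec:model}

We use the model of \cite{MN} with the notation of \cite{GV}. A server has files $W_1,\dots,W_N$ of $F$ bits each and a noiseless broadcast link to users $U_1,\dots,U_K$. During the \emph{placement phase}, user $U_i$ stores a function $Z^{(i)}$ of the files, of length at most $MF$ bits. The choice of these functions is the \emph{prefetching}. A demand $\dv=(\dv(1),\dots,\dv(K))$ is then announced to all parties, and $N_e(\dv)$ denotes the number of its distinct entries. During the \emph{delivery phase}, the server broadcasts $RF$ bits. The demand is \emph{served at rate} $R$ if each $U_i$ can always recover $W_{\dv(i)}$ from these bits and $Z^{(i)}$.

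A rate-memory pair $(R^*,M)$ is achievable if one prefetching with memory $M$ allows all demands to be served at rate at most $R^*$. As usual, $F$ may be taken large and limits of achievable values count as achievable. We put $\binom{a}{b}=0$ for $a<b$.

\subsection{Previous Results}

Let $K\geq N$. Chen, Fan and Letaief \cite{CFL} achieved the optimal pair $\big(N-\frac NK,\frac1K\big)$ by caching sums that involve all $N$ files. Uncoded prefetching achieves $\big(N-\frac{N(N+1)}{2K},\frac NK\big)$ \cite{AYG,YMA}. The scheme of \cite{GV} connects these two pairs by caching sums that involve $g$ files. Other coded prefetching schemes, built on rank metric codes, are given in \cite{TC,ZT}. The bound of \cite{GV} serves as a benchmark in \cite{ZT}, and it has recently been carried over to systems with offline users by means of polynomial evaluation codes \cite{Tun1,Tun2}. These works quote the bound, and we know of no proof of it other than its author's.

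Our proof borrows from several sources. The prefetching is that of \cite{GV}. Choosing one leader per requested file and leaving out linearly dependent transmissions is the method of Yu, Maddah-Ali and Avestimehr \cite{YMA}. The ring we use is the exterior algebra over $\mathbb F_2$, and its product rule is classical. The closest earlier use of this algebra that we know is in distributed storage. The determinant codes of Elyasi and Mohajer \cite{EM} take $n$ vectors indexed by the $g$-subsets of an $n$-set and impose one parity for each $(g+1)$-subset, which leaves $g\binom{n+1}{g+1}$ free symbols. Our keys and parities have the same pattern, and our decoding identity is a counterpart of their repair identity. Duursma, Li and Wang \cite{DLW} describe such storage codes with exterior algebra. What we add is the masked delivery, which reduces the caching theorem to the product rule.

\section{Main Result}\label{sec:main}

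The result we prove is Theorem 1 of \cite{GV}, with its memory sharing clause written out. For $g\in\{1,\dots,N\}$, let
\begin{equation}\label{eq:rate}
M_g=\frac{N}{gK},\qquad
R_g(n)=\frac{Kn\binom{N-1}{g-1}-g\binom{n+1}{g+1}}{K\binom{N-1}{g-1}}.
\end{equation}

\begin{theorem}[G\'omez-Vilardeb\'o]\label{th:main}
Let $K\geq N$. For each $g\in\{1,\dots,N\}$ there is a prefetching with memory $M_g$ under which every demand $\dv$ is served at rate $R_g(N_e(\dv))$.

More generally, for weights $\lambda_1,\dots,\lambda_N\geq0$ with sum $1$, there is a prefetching with memory $\sum_g\lambda_gM_g$ under which every $\dv$ is served at rate $\sum_g\lambda_gR_g(N_e(\dv))$. In particular, for any given $\dv$, the lower convex envelope of the rates $R_g(N_e(\dv))$, as a function of the memory, is achievable on $\frac1K\leq M\leq\frac NK$.
\end{theorem}

The worst-demand bound of \cite{GV} follows. Both statements are proved in Section~\ref{sec:general}.

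\begin{corollary}\label{co:worst}
For $K\geq N$, the pairs
\[
(R^*,M)=\left(N-\frac{N(N+1)}{K(g+1)},\ \frac{N}{gK}\right),\qquad g\in\{1,\dots,N\},
\]
and their lower convex envelope are achievable.
\end{corollary}

\begin{rem}\label{rem:weights}
Here, as in \cite{GV}, the memory sharing weights are fixed in the placement phase. The weights that reach the envelope for one value of $N_e(\dv)$ need not reach it for another. This is unavoidable: already for $N=K=3$ and $\frac13<M\leq\frac12$, no prefetching of any kind reaches all the envelopes at once. The Appendix shows this. It plays no part in the proof of the theorem.
\end{rem}

\section{Proposed Caching Scheme}\label{sec:scheme}

We begin with the example treated in \cite{GV}, so that the two deliveries can be compared. The general proof can be read without it.

\subsection{Example}

Let $N=3$, $K=6$, $g=2$ and $F=12$. All sums are modulo $2$. Name the bits of $W_1$, $W_2$ and $W_3$ as $(a_i,a_i')$, $(b_i,b_i')$ and $(c_i,c_i')$, for $i=1,\dots,6$. User $U_i$ stores
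\[
Z^{(i)}=(a_i+b_i,\ a_i'+c_i,\ b_i'+c_i'),
\]
so $M=\frac14$. Take $\dv=(1,1,2,2,3,3)$. The keys of the three files are the caches of the leaders $U_1$, $U_3$ and $U_5$:
\[
(p_1,q_1,r_1)=Z^{(1)},\qquad (p_2,q_2,r_2)=Z^{(3)},\qquad (p_3,q_3,r_3)=Z^{(5)}.
\]
The server forms the parity $y=r_1+q_2+p_3$ and the $36$ bits in Table~\ref{tbl:ex}. Each file is masked with its own key only.

\begin{table}[h]
\centering
\caption{The masked files for $N=3$, $K=6$, $g=2$ and $\dv=(1,1,2,2,3,3)$.}\label{tbl:ex}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|cc|cc|cc|}
\hline
 & \multicolumn{2}{c|}{$W_1$} & \multicolumn{2}{c|}{$W_2$} & \multicolumn{2}{c|}{$W_3$}\\
\hline
$i=1,2$ & $a_i+p_1$ & $a_i'+q_1$ & $b_i$ & $b_i'+q_2$ & $c_i$ & $c_i'+p_3$\\
$i=3,4$ & $a_i$ & $a_i'+r_1$ & $b_i+p_2$ & $b_i'+r_2$ & $c_i+p_3$ & $c_i'$\\
$i=5,6$ & $a_i+r_1$ & $a_i'$ & $b_i+q_2$ & $b_i'$ & $c_i+q_3$ & $c_i'+r_3$\\
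\hline
\end{tabular}
\end{table}

For $i=1,2$, these bits satisfy
\[
\big((a_i+p_1)+b_i,\ \ (a_i'+q_1)+c_i,\ \ (b_i'+q_2)+(c_i'+p_3)+y\big)=Z^{(i)}+(p_1,q_1,r_1).
\]
Thus $U_1$ and $U_2$ learn the first key and unmask $W_1$. For $i=1$ the right side is zero, so three of the masked bits are determined by the other bits. The remaining two rows work in the same way. The server therefore sends $36+1-9=28$ bits, and the rate is $\frac{28}{12}=R_2(3)$.

\subsection{General Scheme}\label{sec:general}

We use polynomials over $\mathbb F_2$ in commuting variables $x_1,\dots,x_N$, subject to $x_j^2=0$ for all $j$. The monomials $x_{\cA}=\prod_{j\in\cA}x_j$, with $\cA\subseteq\{1,\dots,N\}$, form a basis. Let $\partial_j$ be the linear map that sends $x_{\cA}$ to $x_{\cA\setminus\{j\}}$ if $j\in\cA$, and to $0$ otherwise. It obeys the product rule
\begin{equation}\label{eq:product}
\partial_j(x_fP)+x_f\,\partial_jP=
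\begin{cases}P,&f=j,\\ 0,&f\neq j.\end{cases}
\end{equation}
To check this, take $P=x_{\cA}$. If $f=j$, one term on the left is $x_{\cA}$ and the other is $0$. If $f\neq j$, both terms equal $x_{(\cA\cup\{f\})\setminus\{j\}}$ when $j\in\cA$ and $f\notin\cA$, and both vanish otherwise.

Fix $g\in\{1,\dots,N\}$ and let $F=K\binom{N-1}{g-1}$. Longer files are coded in blocks of this length.

\medskip
\emph{Prefetching scheme}: Cut each file $W_f$ into $K$ equal parts. Write the $i$th part as a polynomial $W_f^{(i)}$, using its bits as the coefficients of the $\binom{N-1}{g-1}$ monomials of degree $g$ that contain $x_f$. User $U_i$ stores
\[
Z^{(i)}=\sum_{f=1}^{N}W_f^{(i)}.
\]
This takes $\binom Ng=M_gF$ bits.

\medskip
\emph{Delivery scheme}: Let $\cD$ be the set of requested file indices and $n=|\cD|=N_e(\dv)$. Write $\overline{P}$ for the result of setting $x_j=0$ in $P$ for all $j\notin\cD$. For $f\in\cD$, call the first user $U_u$ who requests $W_f$ its \emph{leader}, and define the \emph{key} $P_f=\overline{Z^{(u)}}$. The server forms
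\begin{equation}\label{eq:delivery}
Y=\sum_{f\in\cD}x_fP_f,\qquad
X_f^{(i)}=W_f^{(i)}+x_f\,\partial_{\dv(i)}P_f\qquad(f\in\cD,\ 1\leq i\leq K).
\end{equation}
The keys involve only the variables indexed by $\cD$, and $\overline{W_f^{(i)}}=0$ for $f\notin\cD$. So \eqref{eq:product} gives, for every $i$,
\begin{equation}\label{eq:key}
\partial_{\dv(i)}Y+\sum_{f\in\cD}\overline{X_f^{(i)}}
=\overline{Z^{(i)}}+\sum_{f\in\cD}\Big(\partial_{\dv(i)}(x_fP_f)+x_f\,\partial_{\dv(i)}P_f\Big)
=\overline{Z^{(i)}}+P_{\dv(i)}.
\end{equation}

\emph{Decoding}: Suppose that $U_i$ knows the polynomials \eqref{eq:delivery}, and let $f=\dv(i)$. It obtains $P_f$ from \eqref{eq:key} and its cache. It then recovers every part of its file as $W_f^{(k)}=X_f^{(k)}+x_f\,\partial_{\dv(k)}P_f$, for $k=1,\dots,K$.

\medskip
\emph{Rate}: The polynomial $Y$ is homogeneous of degree $g+1$ in $n$ variables, so it takes $\binom{n}{g+1}$ bits. Each of the $Kn$ polynomials $X_f^{(i)}$ is a sum of monomials of degree $g$ that contain $x_f$, so it takes $\binom{N-1}{g-1}$ bits.

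If $U_i$ is a leader, the right side of \eqref{eq:key} is zero. Hence, for each $\cA\subseteq\cD$ of size $g$, the coefficient of $x_{\cA}$ in $X^{(i)}_{\min\cA}$ is determined by $Y$ and the coefficients of $x_{\cA}$ in the $X_f^{(i)}$ with $f\neq\min\cA$. The server omits this one bit for each of the $n\binom ng$ pairs $(i,\cA)$ and sends all other bits. Each of these relations contains exactly one omitted bit, so every user can restore all of \eqref{eq:delivery}. The number of bits sent is
\begin{equation}\label{eq:count}
T(n)=Kn\binom{N-1}{g-1}+\binom{n}{g+1}-n\binom ng
=Kn\binom{N-1}{g-1}-g\binom{n+1}{g+1}=R_g(n)F,
\end{equation}
where we used $\binom{n}{g+1}=\binom{n+1}{g+1}-\binom ng$ and $(n+1)\binom ng=(g+1)\binom{n+1}{g+1}$. This proves the first statement of Theorem~\ref{th:main}. For the second, divide every file into portions of relative sizes $\lambda_1,\dots,\lambda_N$ and apply the scheme with parameter $g$ to the $g$th portions. The memories and the rates add. \hfill$\blacksquare$

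\medskip
\emph{Worst demand}: For $1\leq n\leq N\leq K$,
\[
T(n)-T(n-1)=K\binom{N-1}{g-1}-g\binom ng=K\binom{N-1}{g-1}-n\binom{n-1}{g-1}\geq0.
\]
So the largest rate is $R_g(N)$. Since $g\binom{N+1}{g+1}=\frac{N(N+1)}{g+1}\binom{N-1}{g-1}$, Corollary~\ref{co:worst} follows. \hfill$\blacksquare$

\begin{rem}
The three types of cached sums in \cite{GV} correspond to the monomials $x_{\cA}$ of $Z^{(i)}$ with $\cA\not\subseteq\cD$, with $\dv(i)\in\cA\subseteq\cD$, and with $\dv(i)\notin\cA\subseteq\cD$. Formula \eqref{eq:delivery} covers all three. The count \eqref{eq:count} also explains an observation in \cite{GV}, that for $n=N$ the rate exceeds the cut set value $N-NM$ by exactly $\binom{N}{g+1}$ subfiles. The masked files cost $N$, the omitted bits save $NM$, and the excess is the length of $Y$.
\end{rem}

\section{Conclusions}\label{sec:concl}

We have proved the bound of \cite{GV} for every demand and over its whole memory range, with the same caches and the same number of subfiles. All users decode by the same rule, and no classification of the cached sums is needed. Both halves of the proof come from \eqref{eq:key}: at an arbitrary user it yields the key, and at a leader it yields the saving in rate.

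\appendix[Proof of Remark \ref{rem:weights}]

The argument is a variant of the converse in \cite{STC}. Let $N=K=3$, let the files be independent and uniform, and measure entropy in units of $F$ bits. Suppose that one prefetching serves the demands with $N_e=3$ at rate $R'$ and those with $N_e=1$ at rate $R''$.

Given $W_1$ and $W_2$, the three caches have joint entropy at most $1$. By the chain rule, and because conditioning does not increase entropy, we can number the users so that $H(Z^{(3)}\mid Z^{(1)},Z^{(2)},W_1,W_2)\leq\frac13$. Let $X$ be the broadcast for the demand $(1,2,3)$. Since $(X,Z^{(i)})$ determines $W_i$,
\[
3\leq H(X,Z^{(1)},Z^{(2)},Z^{(3)})\leq R'+M+H(Z^{(2)}\mid W_1)+\tfrac13
\leq R'+2M-I(Z^{(2)};W_1)+\tfrac13.
\]
The demand $(1,1,1)$ gives $R''\geq H(W_1\mid Z^{(2)})=1-I(Z^{(2)};W_1)$. Hence
\begin{equation}\label{eq:conv}
2M+R'+R''\geq\tfrac{11}{3}.
\end{equation}
Now let $\frac13<M\leq\frac12$. By \eqref{eq:rate} with $g=2,3$, the envelope for $N_e=3$ is at most $\frac83-2M$. By \eqref{eq:rate} with $g=1,3$, the envelope for $N_e=1$ is less than $1$. Reaching both would contradict \eqref{eq:conv}. \hfill$\blacksquare$

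\end{document}
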